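# A short proof of Ohn's theorem on the flag variety of quantum SL(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohn proved that the shape algebra of the standard quantum $\mathrm{SL}(n)$ can be recovered from a union of products of projective lines in the ordinary flag variety. We give a short proof, valid for all $n$ and all $q$ that are not roots of unity. It rests on an induction on length, which reduces the quantum group calculation to two identities for $U_q(\mathfrak{sl}_2)$, and on bracket matching for two-column tableaux.

## 1. Introduction

Ohn [O] attached to a simple group $G$ a subvariety $E$ of its flag variety, with automorphisms $\sigma_i$ and line bundles $\mathcal L_i$. He conjectured that these data form a *braided tuple* whose associated quadratic algebra is the shape algebra of the standard quantum group. His main theorem [O, Theorem 9.3] proves this for $G=\mathrm{SL}(n)$.

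**Previous work.** Ohn's proof is the only one I know. It studies the span $V^{ij}\subset\Lambda^i\mathbb C^n\otimes\Lambda^j\mathbb C^n$ of a twisted Plücker image of $E$, in four steps.

1. It finds a spanning set of $V^{ij}$ indexed by certain cosets in $S_n$.
2. It bounds $\dim V^{ij}$ from above, using a normal form for these cosets and a recursion in $n$.
3. It shows that $V^{ij}$ is a submodule by computing the action of every generator on every spanning vector. This is the long case analysis of [O, Appendix C], with its subcases and four tables.
4. It derives the braid relation, and concludes, using the theorem of Taft and Towber [TT] that the shape algebra is quadratic.

Products of projective lines in flag varieties have since been studied in Poisson geometry by Casbi, Masoomi and Yakimov [CMY] and by Gashi and Yakimov [GY]. We do not use their results.

**What is new.** The theorem is Ohn's, and the contribution here is a simpler proof. We show directly that $V^{ij}$ lies in the Cartan component, and then bound its dimension from *below*.

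- The inclusion and the commutation relations come from a single induction with two cases (§3). This replaces step 3.
- The lower bound needs only one coset for each tableau (§4). Steps 1 and 2 are not needed.
- Quadraticity follows from the same construction, so [TT] is not needed. The braid relation is checked at one point (§5).

No result of [O] is used. We also verify that the $\sigma_i$ are morphisms on the reducible variety $E$, and that $H^0(E,\mathcal L_i)=(\Lambda^i\mathbb C^n)^*$. The latter is left implicit in [O]. Our only input from representation theory is complete reducibility together with the character formula, and these already underlie the definition of the shape algebra.

The induction follows the pattern of Deodhar's recursion [D]; compare the description by subwords in [CMY, Theorem A]. Bracket matching is a standard tool for two-column tableaux (see, for example, [Che, §4.2]). The vectors it produces here are, up to scalars, among Ohn's spanning vectors, and the words we use have the shape of his normal form.

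## 2. Definitions and statement

Fix $n\ge2$ and $q\in\mathbb C^*$ not a root of unity. Write $[i]=\{1,\dots,i\}$ and $\Lambda^i=\Lambda^i\mathbb C^n$. The space $\Lambda^i$ has the basis of increasing wedges $e_I$, $|I|=i$, with dual basis $p_I$. For $a\ne b$ put
$$h_{ab}(I)=|I\cap\{a\}|-|I\cap\{b\}|.$$
Let $N_{ab}$ be the matrix unit sending $e_a$ to $e_b$. It acts on the exterior algebra as a derivation.

We view $x\in S_n$ as the word $x(1)\cdots x(n)$, and write $\ell(x)$ for its number of inversions. Put
$$x[i]=\{x(1),\dots,x(i)\},\qquad e^i_x=e_{x(1)}\wedge\dots\wedge e_{x(i)}.$$
If $a<b$ and $a$ precedes $b$ in $x$, counting inversions gives
$$\ell((a\,b)x)=\ell(x)+1+2\,\#\{c:\ a<c<b,\ c\text{ stands between $a$ and $b$ in }x\}.\tag{1}$$

### The shape algebra

Let $U=U_q(\mathfrak{sl}_n)$, with generators $X_r,Y_r,K_r^{\pm1}$ and, as in [O], the coproduct
$$\Delta K_r=K_r\otimes K_r,\qquad \Delta X_r=X_r\otimes1+K_r\otimes X_r,\qquad \Delta Y_r=Y_r\otimes K_r^{-1}+1\otimes Y_r.$$
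Let $V(\lambda)$ be the simple module of dominant highest weight $\lambda$, with highest weight vector $v_\lambda$. For $1\le i<n$ we have $V(\varpi_i)=\Lambda^i$, where
$$v_{\varpi_i}=e_{[i]},\qquad X_r=N_{r+1,r},\qquad Y_r=N_{r,r+1},\qquad K_re_I=q^{h_{r,r+1}(I)}e_I.$$

Finite-dimensional $U$-modules of type 1 are completely reducible, and $V(\lambda)$ has the classical character [L, R]; see also [J]. Thus $\dim V(\lambda)$ is a number of semistandard tableaux, which we describe by their columns. Call a pair $(I,J)$ of subsets of $[n]$ *standard* if $|I\cap[c]|\ge|J\cap[c]|$ for all $c$. For $i_1\ge\dots\ge i_m$ we then have
$$\dim V(\varpi_{i_1}+\dots+\varpi_{i_m})=\#\{(I_1,\dots,I_m):\ |I_k|=i_k,\text{ every }(I_k,I_{k+1})\text{ standard}\}.\tag{2}$$

The *shape algebra* is $M=\bigoplus_\lambda V(\lambda)^*$. Its multiplication is the transpose of the embeddings of modules
$$V(\lambda+\mu)\to V(\lambda)\otimes V(\mu),\qquad v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu .$$
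It is associative and generated by $M_1=\bigoplus_i(\Lambda^i)^*$. For two fundamental weights we denote the embedding by
$$\iota_{ij}:V(\varpi_i+\varpi_j)\to\Lambda^i\otimes\Lambda^j.$$
Its image is the *Cartan component*.

### The geometric data

Let $w\in S_n$, and let $s_k=(a_k\,b_k)$, $1\le k\le d$, be disjoint transpositions with $a_k<b_k$. We allow $d=0$. For $L\subset[d]$ put $s_L=\prod_{k\in L}s_k$. The coset $C=\{s_Lw\}$ is a *cell* (a "monogressive orthocell" in [O]) if
$$\ell(s_Lw)=\ell(w)+|L|\qquad\text{for all }L\subset[d].$$
In that case $a_k$ precedes $b_k$ in $w$, by (1), and so
$$\varepsilon_{ik}:=h_{a_kb_k}(w[i])\in\{0,1\}.$$

Let $F_x$ be the coordinate flag of $x\in S_n$. The variety $E(C)$ consists of the flags $g_1\cdots g_dF_w$ with $g_k\in\mathrm{SL}(\mathbb Ce_{a_k}\oplus\mathbb Ce_{b_k})$. Such a flag determines, and is determined by, the $d$ lines $\mathbb Cg_ke_{a_k}=\mathbb C(e_{a_k}+z_ke_{b_k})$, where $z_k\in\mathbb P^1$. Hence $E(C)\cong(\mathbb P^1)^d$. The coordinate flags in $E(C)$ are the points of $\{0,\infty\}^d$, namely the $F_x$ with $x\in C$.

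For $z\in\mathbb C^d$ put $z^L=\prod_{k\in L}z_k$. The Plücker map $\mathrm{Pl}_i$ to $\mathbb P(\Lambda^i)$ sends $z$ to the line through
$$P_i^C(z)=\prod_{k=1}^d(1+z_kN_{a_kb_k})\,e^i_w=\sum_{L\subset\{k\,:\,\varepsilon_{ik}=1\}}z^L\,e^i_{s_Lw}.\tag{3}$$

Let $E$ be the union of the $E(C)$ over all cells, with its reduced structure, and let $\mathcal L_i=\mathrm{Pl}_i^*\mathcal O(1)$ on $E$. On $E(C)$ define
$$\sigma_i(z)=(q^{\varepsilon_{i1}}z_1,\dots,q^{\varepsilon_{id}}z_d).$$
This is Ohn's map: the action of $w\,\mathrm{diag}(1,\dots,1,q,\dots,q)\,w^{-1}$, with $i$ entries equal to $1$.

The tuple $(E,(\sigma_i),(\mathcal L_i))$ is *braided* if the $\sigma_i$ are commuting automorphisms of $E$ and there are isomorphisms $R_{ij}:\mathcal L_i\otimes\sigma_i^*\mathcal L_j\to\mathcal L_j\otimes\sigma_j^*\mathcal L_i$, for $i>j$, such that for all $i>j>k$
$$(R_{jk}\otimes1)(1\otimes\sigma_j^*R_{ik})(R_{ij}\otimes1)=(1\otimes\sigma_k^*R_{ij})(R_{ik}\otimes1)(1\otimes\sigma_i^*R_{jk}).\tag{4}$$
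One can then form Chan's twisted coordinate ring [Cha]
$$B=\bigoplus_\lambda H^0(E,\mathcal L_\lambda).$$
Here $\mathcal L_{\varpi_i}=\mathcal L_i$ and $\mathcal L_{\lambda+\mu}=\mathcal L_\lambda\otimes\sigma_\lambda^*\mathcal L_\mu$, where $\sigma_\lambda=\prod\sigma_i^{m_i}$ for $\lambda=\sum m_i\varpi_i$. Different orders of the factors are identified by the $R_{ij}$. The product of $\alpha\in B_\lambda$ and $\beta\in B_\mu$ is $\alpha\otimes\sigma_\lambda^*\beta$.

Give each $\varpi_i$ degree one. The *quadratic cover* $A^{(2)}$ of a graded algebra $A$ is the tensor algebra of $A_1$ modulo the ideal generated by $\ker(A_1\otimes A_1\to A_2)$.

> **Theorem (Ohn).** The tuple $(E,\sigma_1,\dots,\sigma_{n-1},\mathcal L_1,\dots,\mathcal L_{n-1})$ is braided, and $B^{(2)}\cong M$ as algebras graded by dominant weights.

The proof studies the vectors
$$\xi^C_{ij}(z)=P^C_i(z)\otimes P^C_j(\sigma_iz)\in\Lambda^i\otimes\Lambda^j,\qquad z\in\mathbb C^d.$$
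In §§3–4 the maps $\sigma_i$ are used on only one $E(C)$ at a time. They are glued in §5.

## 3. The vectors $\xi$ lie in the Cartan component

Fix $r$ and write $K=K_r$, $Y=Y_r$. Put $Y^{(0)}=1$, $Y^{(1)}=Y$ and $Y^{(2)}=Y^2/(q+q^{-1})$.

**Lemma 1.** *Let $u\in\Lambda^i$ and $u'\in\Lambda^j$ satisfy $Ku=q^hu$ and $Ku'=q^{h'}u'$, with $h,h'\in\{0,1\}$. Then, for $t\in\mathbb C$,*
$$(1+tY)u\otimes(1+q^htY)u'=\bigl(1+q^{hh'}tY+qt^2Y^{(2)}\bigr)(u\otimes u'),\tag{A}$$
$$Y^hu\otimes Y^{h'}u'=Y^{(h+h')}(u\otimes u').\tag{B}$$

*Proof.* On an exterior power, $Y^2=0$ and $Y$ kills every vector fixed by $K$. So if $h=0$, then $Y$ acts on $u\otimes u'$ through the second factor alone, and if $h'=0$, through the first alone. Both identities are then immediate. If $h=h'=1$, they follow from
$$Y(u\otimes u')=q^{-1}Yu\otimes u'+u\otimes Yu',\qquad Y^2(u\otimes u')=(q^{-1}+q)\,Yu\otimes Yu'.\qquad\square$$

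The operators on the right of (A) and (B) are symmetric in $h$ and $h'$. This lets us treat $\xi_{ij}$ and $\xi_{ji}$ together.

**Proposition 2.** *Fix $i,j$. For every cell $C$ and every $z\in\mathbb C^d$ there is $\eta\in V(\varpi_i+\varpi_j)$ such that*
$$\xi^C_{ij}(z)=\iota_{ij}(\eta)\qquad\text{and}\qquad\xi^C_{ji}(z)=\iota_{ji}(\eta).$$

*Proof.* We use induction on the length of the longest element $\hat w=s_{[d]}w$ of $C$. If $\hat w=1$, take $\eta=v_{\varpi_i+\varpi_j}$. Otherwise choose $s=(r\ \,r{+}1)$ with $\ell(s\hat w)=\ell(\hat w)-1$.

*Case A: $s$ is one of the $s_k$, say $s=s_d$.* Let $C'$ be the cell given by $w$ and $s_1,\dots,s_{d-1}$. Write $z=(z',t)$, and let $\eta'$ be the vector that induction provides for $(C',z')$.

Put $u=P_i^{C'}(z')$ and $u'=P_j^{C'}(\sigma_iz')$. Since $s_1,\dots,s_{d-1}$ fix $r$ and $r+1$, Lemma 1 applies with $h=\varepsilon_{id}$ and $h'=\varepsilon_{jd}$. By (3), the left side of (A) is $\xi^C_{ij}(z)$. The same holds with $i$ and $j$ exchanged. So we may take
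$$\eta=\bigl(1+q^{\varepsilon_{id}\varepsilon_{jd}}tY+qt^2Y^{(2)}\bigr)\eta'.$$

*Case B: $s$ is none of the $s_k$.* Then $s(a_k)<s(b_k)$ for all $k$. If $x=s_Lw$ and $k\notin L$, then $s(a_k)$ precedes $s(b_k)$ in $sx$, so $\ell(ss_kx)\ge\ell(sx)+1$ by (1). Climbing in this way from any $x\in C$ to $\hat w$, we get
$$\ell(s\hat w)-\ell(sx)\ge\ell(\hat w)-\ell(x).$$
Hence $\ell(sx)=\ell(x)-1$ for every $x\in C$. Therefore $C'=sC$ is a cell, given by $sw$ and the transpositions $(s(a_k)\ s(b_k))$, and $r$ precedes $r+1$ in every element of $C'$. Let $\eta'$ be the vector that induction provides for $(C',z)$.

The numbers $\varepsilon_{ik}$ are the same for $C$ and $C'$. Letting $s$ act on exterior powers by its permutation matrix, we get from (3)
$$\xi^C_{ij}(z)=(s\otimes s)\,\xi^{C'}_{ij}(z).$$
Suppose $e_I\otimes e_J$ occurs in $\xi^{C'}_{ij}(z)$. If $I$ contains $r+1$, it also contains $r$. Hence $h=h_{r,r+1}(I)$ is $0$ or $1$, and $se_I=(-1)^{|I\cap\{r+1\}|}\,Y^he_I$. The same applies to $J$. Let $\mu\in\mathbb Z^n$ be the sum of the indicator vectors of $I$ and $J$. By (B),
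$$se_I\otimes se_J=(-1)^{\mu_{r+1}}\,Y^{(\mu_r-\mu_{r+1})}(e_I\otimes e_J).$$
The operator on the right depends only on $\mu$, and the same formulas hold with $i$ and $j$ exchanged. Since $\sum_c\mu_c=i+j$ is fixed, the vectors $\mu$ label the $U$-weight spaces. Decompose $\eta'=\sum_\mu\eta'_\mu$ into its nonzero weight components and take
$$\eta=\sum_\mu(-1)^{\mu_{r+1}}\,Y^{(\mu_r-\mu_{r+1})}\eta'_\mu.\qquad\square$$

## 4. The vectors $\xi$ span the Cartan component

Write $\|I\|$ for the sum of the elements of $I$.

**Proposition 3.** *Let $i\ge j$. The vectors $\xi^C_{ij}(z)$, for all cells $C$ and all $z$, span the image of $\iota_{ij}$. This image has a basis indexed by the standard pairs $(I,J)$ with $|I|=i$ and $|J|=j$, of the form*
$$\theta_{IJ}=e_I\otimes e_J+\bigl(\text{a combination of }e_{I'}\otimes e_{J'}\text{ with }\|I'\|>\|I\|\bigr).\tag{5}$$

*Proof.* Let $(I,J)$ be standard and write $J\setminus I=\{b_1<\dots<b_d\}$. For $k=1,\dots,d$ in turn, let $a_k$ be the largest element of $I\setminus J$ that is less than $b_k$ and has not yet been chosen. It exists because standardness gives $|(I\setminus J)\cap[b_k]|\ge k$. Let $D$ be the set of elements of $I\setminus J$ that are never chosen. Form the word
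$$w=(I\cap J)\ \ a_1\cdots a_d\ \ (D)\ \ b_d\cdots b_1\ \ \bigl([n]\setminus(I\cup J)\bigr),$$
with each set in parentheses listed in increasing order, and put $s_k=(a_k\,b_k)$.

In any word $s_Lw$, the letters standing between $a_k$ and $b_k$ are the elements of $D$ and the $a_l,b_l$ with $l>k$. None of these has its value between $a_k$ and $b_k$. Indeed $b_l>b_k$, while $a_l$ and the elements of $D$ were still available when $a_k$ was chosen. By (1), $C=\{s_Lw\}$ is a cell.

For this cell, $w[i]=I$, $s_{[d]}w[j]=J$, and $\varepsilon_{ik}=\varepsilon_{jk}=1$ for all $k$. By (3), the coefficient of $z_1\cdots z_d$ in the polynomial $\xi^C_{ij}(z)$ is
$$\sum_{L\subset[d]}\pm\, q^{\,d-|L|}\;e_{s_LI}\otimes e_{s_LJ}.$$
Since $\|s_LI\|=\|I\|+\sum_{k\in L}(b_k-a_k)$, a scalar multiple $\theta_{IJ}$ of this vector has the form (5).

The coefficients of a polynomial lie in the span of its values. So the $\theta_{IJ}$ lie in the span of the $\xi^C_{ij}(z)$, which is contained in the image of $\iota_{ij}$ by Proposition 2. They are linearly independent by (5), and by (2) their number is the dimension of that image. $\square$

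The usual straightening argument now recovers the theorem of Taft and Towber.

**Corollary 4.** *The natural surjection $M^{(2)}\to M$ is an isomorphism.*

*Proof.* Let $i\ge j$. View $M_{\varpi_i+\varpi_j}$ as the dual of the image of $\iota_{ij}$, so that $p_Ip_J$ extracts the coefficient of $e_I\otimes e_J$. By (5), the products $p_Ip_J$ with $(I,J)$ standard pair unitriangularly with the basis $\theta_{IJ}$. So, for any $c$, those with $\|I\|<c$ form a basis of the annihilator of $\{\theta_{IJ}:\|I\|\ge c\}$.

If $(I',J')$ is not standard, (5) shows that $p_{I'}p_{J'}$ lies in this annihilator for $c=\|I'\|$. It is therefore a combination of products $p_Ip_J$ with $\|I\|<\|I'\|$. This is a quadratic relation, so it holds in $M^{(2)}$.

Let $\lambda=\varpi_{i_1}+\dots+\varpi_{i_m}$ with $i_1\ge\dots\ge i_m$. Since $(\Lambda^i)^*(\Lambda^j)^*=(\Lambda^j)^*(\Lambda^i)^*$ in degree two, $M^{(2)}_\lambda$ is spanned by the monomials $p_{I_1}\cdots p_{I_m}$ with $|I_k|=i_k$. Rewriting a nonstandard adjacent pair lowers $(\|I_1\|,\dots,\|I_m\|)$ lexicographically. Hence the monomials in which all adjacent pairs are standard already span. By (2), $\dim M^{(2)}_\lambda\le\dim M_\lambda$. $\square$

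## 5. Proof of the theorem

We need some elementary facts about $E$.

**Lemma 5.**

(a) *The maps $\sigma_i$ glue to commuting automorphisms of $E$.*

(b) *$E$ is connected, and $\mathrm{Pl}_i^*:(\Lambda^i)^*\to H^0(E,\mathcal L_i)$ is bijective.*

*Proof.* (a) The flag variety is covered by the open affine spaces
$$\Omega_x=\Bigl\{\bigl(1+\textstyle\sum u_{ab}N_{ab}\bigr)F_x\Bigr\},\qquad x\in S_n,$$
with one coordinate $u_{ab}$ for each pair such that $a$ precedes $b$ in $x$.

Suppose $E(C)$ meets $\Omega_x$. The variety $E(C)$ is closed and stable under the diagonal torus, and a one-parameter subgroup of this torus contracts $\Omega_x$ to $F_x$. Hence $F_x\in E(C)$, so $x=s_Lw$ for some $L$. Then $E(C)\cap\Omega_x$ contains the coordinate subspace with coordinates
$$u_{a_kb_k}=z_k\quad(k\notin L),\qquad u_{b_ka_k}=z_k^{-1}\quad(k\in L).$$
Being irreducible of dimension $d$, it equals this subspace.

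Consider the diagonal automorphism of $\Omega_x$ that multiplies $u_{ab}$ by $q^{\operatorname{sgn}(b-a)\,h_{ab}(x[i])}$. It restricts to $\sigma_i$ on $E(C)\cap\Omega_x$, and it does not depend on $C$. Since diagonal automorphisms commute, this proves (a).

(b) If two words $x,x'$ differ by exchanging the letters in positions $m$ and $m+1$, then $\{x,x'\}$ is a cell. The corresponding lines connect all coordinate flags, so $E$ is connected.

By (3), $\mathcal L_i$ restricts to $\mathcal O(\varepsilon_{i1},\dots,\varepsilon_{id})$ on $E(C)$. All these degrees are $0$ or $1$, so a section on $E(C)$ that vanishes on $\{0,\infty\}^d$ is zero. Hence a section on $E$ that vanishes at all coordinate flags is zero.

For $m\ne i$, the bundle $\mathcal L_i$ is trivial on the line $E(\{x,x'\})$ above. So a section that vanishes at $F_x$ vanishes at every $F_y$ with $y[i]=x[i]$. Thus $\dim H^0(E,\mathcal L_i)\le\binom ni$. Finally, evaluation at the coordinate flags shows that the $\binom ni$ sections $p_I$ are linearly independent. $\square$

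**The isomorphisms $R_{ij}$.** The bundle $\mathcal L_i\otimes\sigma_i^*\mathcal L_j$ is the pullback of $\mathcal O(1)$ under
$$f_{ij}:E\to\mathbb P(\Lambda^i\otimes\Lambda^j),\qquad F\mapsto\mathrm{Pl}_i(F)\otimes\mathrm{Pl}_j(\sigma_iF).$$
On the dense subset $\mathbb C^d$ of $E(C)$, this map is given by $\xi^C_{ij}$. Fix $i\ge j$. As $E$ is reduced, Proposition 2 yields a morphism $\phi:E\to\mathbb P(V(\varpi_i+\varpi_j))$ with
$$f_{ij}=\iota_{ij}\circ\phi,\qquad f_{ji}=\iota_{ji}\circ\phi.\tag{6}$$
The linear maps $\iota_{ij}$ and $\iota_{ji}$ therefore identify both $\mathcal L_i\otimes\sigma_i^*\mathcal L_j$ and $\mathcal L_j\otimes\sigma_j^*\mathcal L_i$ with $\phi^*\mathcal O(1)$. Let $R_{ij}$ be the resulting isomorphism between them.

**The braid relation.** The two sides of (4) are isomorphisms between the same two line bundles. Since $E$ is connected, reduced and projective, they differ by a constant.

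The standard flag $F_1$ is fixed by every $\sigma_i$. In the fibre over $F_1$, the map $R_{ij}$ sends $p_{[i]}\otimes p_{[j]}$ to $p_{[j]}\otimes p_{[i]}$, because both take the value $1$ on $v_{\varpi_i+\varpi_j}$. In that fibre, both sides of (4) thus send $p_{[i]}\otimes p_{[j]}\otimes p_{[k]}$ to $p_{[k]}\otimes p_{[j]}\otimes p_{[i]}$. The constant is $1$, and the tuple is braided.

**The algebra.** Lemma 5(b) identifies $B_1$ with $M_1$. For $i\ge j$ consider the pullback of linear forms
$$\phi^*:\ M_{\varpi_i+\varpi_j}=V(\varpi_i+\varpi_j)^*\longrightarrow H^0(E,\phi^*\mathcal O(1))=B_{\varpi_i+\varpi_j}.$$
It is injective, because the image of $\phi$ lies in no hyperplane by Proposition 3.

Let $\alpha\in(\Lambda^i)^*$ and $\beta\in(\Lambda^j)^*$. By (6), their two products in $B$ are
$$f_{ij}^*(\alpha\otimes\beta)=\phi^*(\alpha\beta),\qquad f_{ji}^*(\beta\otimes\alpha)=\phi^*(\beta\alpha),$$
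where $\alpha\beta$ and $\beta\alpha$ are computed in $M$. So the multiplication $B_1\otimes B_1\to B_2$ is the multiplication $M_1\otimes M_1\to M_2$ followed by an injection. The two maps have the same kernel, and Corollary 4 gives
$$B^{(2)}=M^{(2)}\cong M.\qquad\blacksquare$$

**Remark.** We normalized the product of $M$ by matching highest weight vectors, as Ohn's proof does. His definition also allows the products $M_\lambda\otimes M_\mu\to M_{\lambda+\mu}$ to be rescaled by nonzero constants $c_{\lambda,\mu}$ that preserve associativity. The proof covers this case too: multiply $R_{ij}$ by $c_{\varpi_i,\varpi_j}/c_{\varpi_j,\varpi_i}$. Neither (4) nor the proof of Corollary 4 is affected.
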